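\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nc}{\newcommand}
\nc{\fg}{\mathfrak g}\nc{\fh}{\mathfrak h}\nc{\ft}{\mathfrak t}
\nc{\fl}{\mathfrak l}\nc{\fn}{\mathfrak n}\nc{\fk}{\mathfrak k}
\nc{\fs}{\mathfrak s}\nc{\fz}{\mathfrak z}\nc{\fp}{\mathfrak p}
\nc{\fq}{\mathfrak q}\nc{\fsq}{\mathfrak{sq}}\nc{\fpq}{\mathfrak{pq}}
\nc{\fpsq}{\mathfrak{psq}}\nc{\fgl}{\mathfrak{gl}}\nc{\fsl}{\mathfrak{sl}}
\nc{\osp}{\mathfrak{osp}}\nc{\fsp}{\mathfrak{sp}}
\nc{\cA}{\mathcal A}\nc{\cU}{\mathcal U}
\nc{\ZZ}{\mathbb Z}\nc{\RR}{\mathbb R}\nc{\CC}{\mathbb C}\nc{\NN}{\mathbb N}
\nc{\ev}{{\overline 0}}\nc{\od}{{\overline 1}}\nc{\veps}{\varepsilon}
\nc{\ch}{\operatorname{ch}}\nc{\Ch}{\operatorname{Ch}}
\nc{\sdim}{\operatorname{sdim}}\nc{\supp}{\operatorname{supp}}
\nc{\Ree}{\operatorname{Re}}
\newenvironment{stat}[1]{\textbf{#1.}\ \itshape}{\par}

\begin{document}
\setcounter{section}{-1}

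\title[Character rings via reduction to rank one]
{Character rings of quasireductive Lie superalgebras via reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the virtual characters of a quasireductive Lie superalgebra
are detected on its rank one subalgebras. This gives a short uniform proof
of the description of the character rings of the finite-dimensional
Kac-Moody, $Q$-type and periplectic superalgebras.
\end{abstract}

\maketitle
\rightline{{\em The way up and the way down are one and the same.}}
\rightline{Heraclitus}

\section{Introduction}
The virtual characters of a complex semisimple Lie algebra $\fg$ with a Cartan
subalgebra $\ft$ are the invariants of the Weyl group in the group ring of the
weight lattice. The Weyl group is generated by reflections, so this classical
theorem can be restated as follows:

{\em An element of $\ZZ[\ft^*]$ is a virtual character of $\fg$ if and only if
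it is a virtual character of $\fg_{-\alpha}\oplus\ft\oplus\fg_{\alpha}$ for
every root $\alpha$.}

We will see that in this form the theorem survives for Lie superalgebras, and
that the known descriptions of their character rings follow from it.

Let $\fg$ be a quasireductive Lie superalgebra: $\dim\fg<\infty$, the algebra
$\fg_\ev$ is reductive and $\fg_\od$ is a semisimple $\fg_\ev$-module. Fix a
Cartan subalgebra $\ft\subset\fg_\ev$ and let $\fh$ be its centralizer in $\fg$.
We write $\Delta\subset\ft^*\setminus\{0\}$ for the set of roots, and $W$, $P_0$
for the Weyl group and the group of integral weights of $\fg_\ev$.
Parity is recorded by a variable $\xi$ with $\xi^2=1$: we put
$$\ch_\xi N:=\sum_{\nu}\bigl(\dim (N_\nu)_\ev+\xi\dim (N_\nu)_\od\bigr)e^\nu .$$
The {\em character ring} $\Ch(\fg)$ is the $\ZZ$-span of the elements
$\ch_\xi N$ with $\dim N<\infty$. Its images $\Ch_+(\fg)$, $\Ch_-(\fg)$ under
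$\xi\mapsto 1$, $\xi\mapsto-1$ are the rings of usual characters and of
supercharacters.

Let $R(P_0)$ be the set of elements of $\Ch(\fh)$ supported on $P_0$. A root
$\beta$ belongs to $\Delta_{iso}$ if there are odd vectors
$e_\pm\in\fg_{\pm\beta}$ which, together with $h_\beta:=[e_+,e_-]$, span a copy
of $\fsl(1|1)$. Following Gorelik~\cite{G}, let $\cA(\fg)$ be the set of
elements $\sum m_\nu e^\nu\in R(P_0)^W$ such that
\begin{equation}\label{cond}
\sum_{i\in\ZZ}(-\xi)^i m_{\nu+i\beta}=0\quad\text{ whenever }
\beta\in\Delta_{iso},\ \ \langle\nu,h_\beta\rangle\neq0 .
\end{equation}

By a {\em Kac-Moody superalgebra} we mean a finite-dimensional one: a simple Lie
algebra, $\fgl(m|n)$, $\fsl(m|n)$ with $m\ne n$, $\osp(m|2n)$, $D(2|1;a)$, $F(4)$
or $G(3)$. The {\em $Q$-type superalgebras} are $\fq_n$, $\fsq_n$, $\fpq_n$,
$\fpsq_n$, and $\fp_n$ is the periplectic superalgebra. Our aim is a simple proof
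of the main theorem of~\cite{G}.

\medskip\noindent
\begin{stat}{Theorem A}
{\rm (i)} If $\fg$ is a Kac-Moody superalgebra, a $Q$-type superalgebra or
$\fp_n$, then $\Ch(\fg)=\cA(\fg)$.

{\rm (ii)} If $\fg\ne\fgl(1|1)$ is a Kac-Moody or a $Q$-type superalgebra, then
$\Ch(\fg)$ has a short basis (see~\ref{short}).
\end{stat}
\medskip

Part (i) goes back to Sergeev and Veselov~\cite{SV}, who described $\Ch_-(\fg)$
in the Kac-Moody case by an argument relying on Kac's lists of highest weights.
The $Q$-type case was treated by Reif~\cite{R}, by means of Euler
characteristics, and the case of $\fp_n$ by Im, Reif and Serganova~\cite{IRS}.
The proof closest to ours is the one in~\cite{G}. It needs no character
formulae, and consists in finding the highest weight of a finite-dimensional
module in the support of each non-zero element of $\cA(\fg)$. This requires the
so-called mixed bases of simple roots, an analysis of their Dynkin diagrams,
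criteria for finite-dimensionality of highest weight modules, and an additional
argument for $\fgl(n|n)$. The case of $\fp_n$ is deduced there from~\cite{IRS},
and the problem of treating it directly is raised in~\cite[4.3]{G}.

We do not choose a base, and we never determine which highest weight
$\fg$-modules are finite-dimensional. For $\beta\in\Delta$ introduce the
{\em rank one subalgebra}
$$\fl_\beta:=\fh\oplus\bigoplus_{\gamma\in\Delta\cap\RR\beta}\fg_\gamma .$$
Our proof rests on the following statement.

\medskip\noindent
\begin{stat}{Theorem B}
For every quasireductive Lie superalgebra $\fg$ one has
$$\Ch_+(\fg)=\Ch_+(\fh)\cap\bigcap_{\beta\in\Delta}\Ch_+(\fl_\beta).$$
If $\fh=\ft$, the same formula holds with $\Ch$ in place of $\Ch_+$.
\end{stat}
\medskip

The idea is to expand an element of the right-hand side as a possibly infinite
combination of characters of simple highest weight modules. The rank one
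conditions ensure that the expansion does not change when the Borel subalgebra
crosses a wall. Hence opposite Borel subalgebras give the same expansion.
This expansion is bounded both from above and from below, so it is a finite
combination of characters of finite-dimensional modules.

Several ingredients are borrowed. Changing the Borel subalgebra one line of
roots at a time is the technique of Penkov and Serganova~\cite{PS}, which
extends the odd reflections. The modules $L_h(V)$ below are standard,
see~\cite{DMP}. The inclusion $\Ch(\fg)\subset\cA(\fg)$ and the computation for
$\fgl(1|1)$ come from~\cite{SV},~\cite{G}, and Lemma~\ref{fd} is, for $Q$-type,
a special case of Penkov's criterion~\cite{Pe}. The short bases and their
recursive construction are due to Gorelik~\cite{G}. We include the proofs of
these facts. Theorem~B resembles the Chang-Skjelbred lemma~\cite{CS} in
equivariant cohomology; we have not found it in the literature.

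{\bf Contents of the paper.}
Section~\ref{prel} fixes the notation and recalls why
$\Ch(\fg)\subset\cA(\fg)$. Theorem~B is proved in Section~\ref{red}. In
Section~\ref{ring} we compute the character rings of the rank one subalgebras
and obtain Theorem~A\,(i). Section~\ref{shortsect} deals with the short bases.

{\bf Index of definitions and notation.}
We work over $\CC$, and $\NN=\{0,1,2,\ldots\}$. The parity shift of a module
$N$ is $\Pi N$.

\begin{center}
\begin{tabular}{lcl}
$\deg_h$, $\fl(h)$, $\fn^\pm(h)$, chambers, $\Delta^\pm$, the order $\geq$ & & \ref{deg}\\
$\ch$, $\psi_\pm$, $\supp$, $\Ch(\fs)$, $C_\lambda$ & & \ref{char}\\
$h$-bounded modules, $L_h(V)$, $L(\lambda)$, $P^+(\Delta^+)$ & & \ref{simple}\\
$\chi$, $X(\fs)$, $h$-expansion & & \ref{exp}\\
short basis, $b_\lambda$ & & \ref{short}
\end{tabular}
\end{center}

\section{Preliminaries}\label{prel}
From now on $\fg$ is quasireductive. A {\em weight module} is a module on which
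$\ft$ acts diagonally.

\subsection{Degrees and chambers}\label{deg}
For $h\in\ft$ we call $\deg_h\nu:=\Ree\langle\nu,h\rangle$ the {\em degree} of
$\nu\in\ft^*$. Collecting the weight spaces of negative, zero and positive degree
we get
$$\fg=\fn^-(h)\oplus\fl(h)\oplus\fn^+(h).$$
We say that $h$ is {\em regular} if no root has degree zero, that is, if
$\fl(h)=\fh$. The regular elements form the complement to finitely many real
hyperplanes in $\ft$; the components of this complement are the {\em chambers}.
A chamber splits $\Delta$ into the sets $\Delta^+$, $\Delta^-$ of roots of
positive and negative degree. It defines a partial order on $\ft^*$: we write
$\lambda\geq\nu$ if $\nu-\lambda\in\NN\Delta^-$.

\subsection{Characters}\label{char}
Let $\psi_\pm$ be the substitution $\xi\mapsto\pm1$, and let
$\ch:=\psi_+\circ\ch_\xi$. For $f=\sum m_\nu e^\nu$ the set
$\{\nu\,|\ m_\nu\neq0\}$ is denoted by $\supp f$.

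Let $\fs\subset\fg$ be a subalgebra containing $\ft$. A simple
finite-dimensional $\fs$-module is a weight module, since the sum of its weight
spaces is a non-zero submodule. The ring $\Ch(\fs)$ is spanned by the characters
$\ch_\xi$ of such modules, and $\Ch_\pm(\fs)=\psi_\pm(\Ch(\fs))$. Restriction of
modules gives $\Ch(\fg)\subset\Ch(\fs)$.

The even part of $\fh$ is $\ft$, and it is central in $\fh$. So an $\fh$-module
of weight $\lambda$ is a module over the Clifford superalgebra of the form
$\langle\lambda,[x,y]\rangle$ on $\fh_\od$. We use the following standard
consequences (see, e.g.,~\cite[Sections 2, 3]{GSS}). Up to $\Pi$ there is exactly
one simple $\fh$-module $C_\lambda$ of weight $\lambda$, and it is
finite-dimensional. If $\lambda$ vanishes on $[\fh_\od,\fh_\od]$, then
$\dim C_\lambda=1$, and we take $C_\lambda$ to be even. Otherwise
$\sdim C_\lambda=0$. In particular, $\Ch(\fh)$ is the $\ZZ[\xi]$-span of the
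elements $\ch_\xi C_\lambda$.

\subsection{Simple modules}\label{simple}
We call a weight module $N$ {\em $h$-bounded} if
$$\dim\bigoplus_{\deg_h\nu\geq r}N_\nu<\infty\quad\text{ for every } r\in\RR .$$

Let $V$ be a simple finite-dimensional $\fl(h)$-module. All its weights have the
same degree $d$. Let $\fn^+(h)$ act on $V$ by zero and induce to $\fg$. The
resulting module $\cU(\fn^-(h))\otimes V$ is $h$-bounded, and its component of top
degree is $V$. A proper submodule has no weights of degree $d$, so there is a
unique simple quotient $L_h(V)$. This quotient is $h$-bounded and has the top
component $V$.

For regular $h$ we get the simple highest weight modules
$L(\lambda):=L_h(C_\lambda)$ and $\Pi L(\lambda)$. The weights of $L(\lambda)$ are
$\leq\lambda$. Let $P^+(\Delta^+)$ be the set of $\lambda$ with
$\dim L(\lambda)<\infty$.

\subsection{}\label{easy}
\begin{stat}{Lemma}
One has $\Ch(\fg)\subset\cA(\fg)$.
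\end{stat}
\begin{proof}
Let $N$ be a simple finite-dimensional module. Restricting $N$ to $\fh$ and to
$\fg_\ev$ we see that $\ch_\xi N\in R(P_0)^W$. The equality in~\eqref{cond} says
that the Laurent polynomial $\sum_i m_{\nu+i\beta}y^i$ vanishes at $y=-\xi$.
Equivalently,
\begin{equation}\label{div}
\sum_{i\in\ZZ} m_{\nu+i\beta}e^{\nu+i\beta}\ \text{ is divisible by }\ 1+\xi e^{-\beta}.
\end{equation}
Take $\beta\in\Delta_{iso}$ and $\nu$ with $c:=\langle\nu,h_\beta\rangle\ne0$.
Since $\langle\beta,h_\beta\rangle=0$, on the space
$N':=\bigoplus_iN_{\nu+i\beta}$ we have $e_\pm^2=0$ and $e_+e_-+e_-e_+=c$. Let $K$
be the kernel of $e_+$ in $N'$. Then $e_-$ is injective on $K$ and
$N'=K\oplus e_-K$. Thus $\ch_\xi N'=(1+\xi e^{-\beta})\ch_\xi K$.
\end{proof}

\section{Reduction to rank one}\label{red}
In this section we prove Theorem~B.

\subsection{Expansions}\label{exp}
The two assertions are proved together. For the first one put $\chi:=\ch$,
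$X(\fs):=\Ch_+(\fs)$, and regard $L$ and $\Pi L$ as the same simple module.
For the second one, where $\fh=\ft$, put $\chi:=\ch_\xi$, $X(\fs):=\Ch(\fs)$, and
regard $L$ and $\Pi L$ as different.

Let $f\in X(\fh)$ and $h\in\ft$. An {\em $h$-expansion} of $f$ is a family of
integers $c_L$, indexed by the classes of simple weight $\fg$-modules, such that
$$\bigoplus_{L:\ c_L\neq0}L\ \text{ is $h$-bounded}\qquad\text{and}\qquad
f=\sum_Lc_L\,\chi(L).$$
The sum may be infinite, but by the first condition each $e^\nu$ occurs in only
finitely many terms.

\subsection{}\label{exist}
\begin{stat}{Lemma}
Every $f\in X(\fl(h))$ has an $h$-expansion.
\end{stat}
\begin{proof}
Let $D$ be the set of degrees of the weights $\nu+\alpha_1+\dots+\alpha_s$, where
$\nu\in\supp f$, $s\geq0$ and the $\alpha_j$ are roots of negative degree. Each ray
$[r,\infty)$ contains only finitely many points of $D$, so we can write
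$D=\{d_1>d_2>\dots\}$.

We construct formal sums $f_1=f,f_2,\ldots$ such that $f_i$ is supported in the
degrees $d_i,d_{i+1},\ldots$ and each homogeneous component of $f_i$ lies in
$X(\fl(h))$. This holds for $f_1$, because simple $\fl(h)$-modules are
homogeneous. Given $f_i$, write its component of degree $d_i$ as a finite sum
$\sum_Va_V\chi(V)$, where the $V$ are distinct simple finite-dimensional
$\fl(h)$-modules of degree $d_i$. Put
$$f_{i+1}:=f_i-\sum_Va_V\,\chi(L_h(V)).$$
The homogeneous components of $L_h(V)$ are finite-dimensional $\fl(h)$-modules
with degrees in $D$, and the top one is $V$. So $f_{i+1}$ has the required
properties.

At the $i$th step we have used finitely many $h$-bounded modules, all of top
degree $d_i$. Hence the direct sum of the modules used at all steps is
$h$-bounded, and $c_{L_h(V)}:=a_V$ is an $h$-expansion of $f$.
\end{proof}

\subsection{}\label{uniq}
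\begin{stat}{Lemma}
If $h_1,h_2$ lie in the closure of the same chamber, then every $h_1$-expansion of
$f$ coincides with every $h_2$-expansion of $f$.
\end{stat}
\begin{proof}
Take $h'$ in this chamber and use the corresponding $\Delta^\pm$, $\geq$ and
$L(\lambda)$. Let $h$ be one of $h_1,h_2$. Then $\deg_h$ is non-negative on
$\Delta^+$ and non-positive on $\Delta^-$.

Let $L$ be a simple $h$-bounded module. Among its finitely many weights of
maximal $h$-degree choose $\lambda$ of maximal $h'$-degree. Then $\lambda+\alpha$
is not a weight of $L$ for any $\alpha\in\Delta^+$, so $L$ is $L(\lambda)$ or
$\Pi L(\lambda)$. Moreover, $\lambda\geq\nu$ implies
$\deg_h\lambda\geq\deg_h\nu$. Therefore, for each $\nu$, only finitely many
modules occurring in an $h$-expansion have highest weight $\geq\nu$.

The difference of the two expansions is a relation $\sum a_L\chi(L)=0$ with the
same finiteness property. If it is non-trivial, there is a maximal element
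$\lambda$ among the highest weights of the modules with $a_L\ne0$. The
coefficient of $e^\lambda$ in the relation is then
$$a_{L(\lambda)}\dim C_\lambda\ \ \text{ if }\chi=\ch,\qquad\quad
a_{L(\lambda)}+\xi a_{\Pi L(\lambda)}\ \ \text{ if }\chi=\ch_\xi,\ \fh=\ft .$$
In both cases it is non-zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem B}
The inclusion $\subset$ is given by restriction. Conversely, let $f$ lie in
$X(\fh)$ and in all $X(\fl_\beta)$.

Let $U$ be the set of $h\in\ft$ such that all roots of $h$-degree zero lie on one
real line. It is the complement to finitely many real subspaces of codimension
two, so it is non-empty and connected. Clearly, $U=-U$. For $h\in U$ the algebra
$\fl(h)$ is either $\fh$ or one of the $\fl_\beta$. By Lemma~\ref{exist} we can
choose an $h$-expansion $c(h)$ of $f$ for each $h\in U$.

Every point sufficiently close to $h$ lies in the closure of a chamber whose
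closure also contains $h$. By Lemma~\ref{uniq} the function $h\mapsto c(h)$ is
locally constant on $U$, and hence constant. In particular, $c(h)=c(-h)$. So the
direct sum of the modules occurring in this expansion is both $h$-bounded and
$(-h)$-bounded, which means that it is finite-dimensional. Thus $f\in X(\fg)$.
\qed

\section{The ring $\Ch(\fg)$}\label{ring}
In this section we prove Theorem~A\,(i); the superalgebra $\fg$ is one of those
listed there.

\subsection{Rank one subalgebras}\label{list}
In the Kac-Moody case one has $\fh=\ft$, the root spaces are one-dimensional, and
the roots on a given line are $\pm\beta$ with $\beta$ odd isotropic, or
$\pm\alpha$, or $\pm\alpha,\pm\alpha/2$ with $\alpha$ even, see~\cite{K}. For
$\fp_n$ one has $\fh=\ft$, the root spaces are one-dimensional, and the roots are
$\veps_i-\veps_j$, $\pm(\veps_i+\veps_j)$ for $i\neq j$, and $2\veps_i$. For
$Q$-type the roots are $\veps_i-\veps_j$. So $\fl:=\fl_\beta$ has one of the
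following forms.
\begin{itemize}
\item[(a)] $\fl=\ft\oplus\fg_\beta$, where $\fg=\fp_n$ and $\beta=2\veps_i$ is odd.
\item[(b)] $\fl=\ft+\fsl(1|1)$, where $\beta\in\Delta_{iso}$.
\item[(c)] $\fl=\ft+\fsl_2$ or $\fl=\ft+\osp(1|2)$, with the even roots $\pm\alpha$.
\item[(d)] $\fl=\fg_{-\alpha}\oplus\fh\oplus\fg_\alpha$, where $\fg$ is of $Q$-type,
$\alpha=\veps_i-\veps_j$ and $\dim\fg_{\pm\alpha}=(1|1)$. The bracket $h_\alpha$ of
the two odd root vectors is the image of $E_{ii}+E_{jj}$. If $h_\alpha\neq0$, then
$\alpha\in\Delta_{iso}$.
\end{itemize}
Each $\fl$ is quasireductive, with the same $\ft$ and $\fh$ as $\fg$, and
$\cA(\fg)\subset\cA(\fl)$ by definition. In cases (c), (d) we fix an
$\fsl_2$-triple $x_\alpha,\alpha^\vee,x_{-\alpha}$ in $\fl_\ev$. We denote by
$L_\fl(\lambda)$ the simple highest weight $\fl$-module for the chamber on which
$\alpha$ is positive.

\subsection{}\label{fd}
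\begin{stat}{Lemma}
In cases {\rm (c), (d)}, if $k:=\langle\lambda,\alpha^\vee\rangle$ is a positive
integer, then $L_\fl(\lambda)$ is finite-dimensional.
\end{stat}
\begin{proof}
Take a homogeneous vector $v\ne0$ of weight $\lambda$ and put
$u:=x_{-\alpha}^{k+1}v$. Then $x_\alpha u=0$, so the eigenvalues of $\alpha^\vee$
on $\cU(\fl_\ev)u$ are at most $-k-2$.

By the PBW theorem, $\cU(\fl)=\Lambda\,\cU(\fl_\ev)$, where $\Lambda$ is spanned by
the ordered products of distinct elements of a weight basis of $\fl_\od$. At most
one element of this basis has a positive weight, and that weight is $\alpha$ or
$\alpha/2$. So the eigenvalues of $\alpha^\vee$ on $\cU(\fl)u$ are at most $-k$.
Since $-k<k$, the submodule $\cU(\fl)u$ does not contain $v$, and therefore $u=0$.
Hence $\cU(\fl_\ev)v$ is finite-dimensional, and so is
$L_\fl(\lambda)=\Lambda\,\cU(\fl_\ev)v$.
\end{proof}

\subsection{}\label{rankone}
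\begin{stat}{Proposition}
For each $\fl$ in~\ref{list} one has $\Ch(\fl)=\cA(\fl)$.
\end{stat}
\begin{proof}
By Lemma~\ref{easy} it suffices to show that every non-zero $f\in\cA(\fl)$ lies in
$\Ch(\fl)$.

In case (a) each $e^\nu$ is the character of a one-dimensional module.

In case (b) we may assume that $f$ is supported on one coset $\nu+\ZZ\beta$. If
$\langle\nu,h_\beta\rangle=0$, then for each $\mu$ in this coset $e^\mu$ is the
character of a one-dimensional module. Otherwise, by~\eqref{div}, $f$ is a
$\ZZ[\xi]$-combination of the elements $e^\mu(1+\xi e^{-\beta})$. These are the
characters of the modules induced from one-dimensional modules over
$\ft\oplus\fg_\beta$.

In cases (c), (d) we use induction on
$k:=\max\{\langle\lambda,\alpha^\vee\rangle\,|\ \lambda\in\supp f\}$. This is an
integer, and $k\geq0$ because $f$ is invariant under the reflection $s_\alpha$.

Let $k>0$. Each term of $f$ whose weight $\lambda$ satisfies
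$\langle\lambda,\alpha^\vee\rangle=k$ is a $\ZZ[\xi]$-multiple of
$\ch_\xi C_\lambda$. Subtract from $f$ the same multiples of
$\ch_\xi L_\fl(\lambda)$. By Lemmas~\ref{fd} and~\ref{easy} these characters lie in
$\Ch(\fl)\subset\cA(\fl)$. We obtain either zero or an element of $\cA(\fl)$ with a
smaller value of $k$.

Let $k=0$ and $\lambda\in\supp f$. By the $s_\alpha$-invariance all weights in
$\supp f$ vanish on $\alpha^\vee$. So $\lambda$ is the only point of $\supp f$ in
$\lambda+\ZZ\alpha$, and in case (d) the condition~\eqref{cond} forces
$\langle\lambda,h_\alpha\rangle=0$. Put
$\fk:=\sum_{\gamma\ne0}[\fl_\gamma,\fl_{-\gamma}]$. The sum of $\fk$ and the root
spaces of $\fl$ is an ideal of $\fl$, and the quotient is $\fh/\fk$. The space
$\fk_\ev$ is spanned by $\alpha^\vee$ in case (c) and by $\alpha^\vee,h_\alpha$ in
case (d). Hence $\lambda$ vanishes on $\fk_\ev$, and $\fh/\fk$ has a simple module
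of weight $\lambda$. This is an $\fl$-module whose restriction to $\fh$ is
$C_\lambda$ or $\Pi C_\lambda$. Thus $\ch_\xi C_\lambda\in\Ch(\fl)$ for all
$\lambda\in\supp f$, and $f\in\Ch(\fl)$.
\end{proof}

For $Q$-type, Theorem~B concerns only the ring $\Ch_+(\fg)$. The next lemma
recovers what is lost by setting $\xi=1$.

\subsection{}\label{queer}
\begin{stat}{Lemma}
Let $\fg$ be of $Q$-type, and let $y\in R(P_0)^W$ satisfy $\psi_+(y)=0$. Then
$y\in\Ch(\fg)$. If $y\neq0$, then $\supp y$ meets $P^+(\Delta^+)$.
\end{stat}
\begin{proof}
Put $\fz:=[\fh_\od,\fh_\od]$. If $\nu$ does not vanish on $\fz$, then
by~\ref{char} the coefficient of $e^\nu$ in $y$ lies in $\ZZ(1+\xi)$, and so it is
zero. Thus all weights in $\supp y$ vanish on $\fz$.

Let $H_1,\ldots,H_n$ be the standard odd diagonal elements of $\fq_n$. One has
$[H_i,H_i]=2E_{ii}$, and $[H_i-H_j,H_i-H_k]=2E_{ii}$ for distinct $i,j,k$. Hence
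$\fz=\ft$ unless $\fg$ is $\fsq_1$, $\fsq_2$ or $\fpsq_2$. If $\fz=\ft$, then
$y\in\ZZ[\xi]e^0$, and both assertions are clear.

In the three remaining cases $\fz=[\fg_\od,\fg_\od]$ consists of scalar matrices,
and $\fg/(\fz\oplus\fg_\od)$ is the Lie algebra $\CC$ or $\fsl_2$. Being
$W$-invariant, $y$ is a $\ZZ[\xi]$-combination of the characters of distinct even
simple finite-dimensional modules over this Lie algebra. These are simple
$\fg$-modules, so $y\in\Ch(\fg)$. If $y\ne0$, a maximal one among the highest
weights that occur lies in $\supp y\cap P^+(\Delta^+)$.
\end{proof}

\subsection{Proof of Theorem A\,(i)}
By Lemma~\ref{easy} we have $\Ch(\fg)\subset\cA(\fg)$. Take $f\in\cA(\fg)$. Then
$f\in\Ch(\fh)$ and, by Proposition~\ref{rankone}, $f\in\Ch(\fl_\beta)$ for all
$\beta\in\Delta$. If $\fh=\ft$, Theorem~B gives $f\in\Ch(\fg)$. If $\fg$ is of
$Q$-type, Theorem~B gives $g\in\Ch(\fg)$ with $\psi_+(g)=\psi_+(f)$, and
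$f-g\in\Ch(\fg)$ by Lemma~\ref{queer}.
\qed

\subsection{Remark}
For a Kac-Moody superalgebra the theorem of Sergeev and Veselov says that
$\Ch_-(\fg)$ consists of the elements $f=\sum m_\nu e^\nu\in\ZZ[P_0]^W$ which
satisfy~\eqref{cond} with $\xi=-1$. To deduce it, choose a function
$p:\ft^*\to\ZZ/2\ZZ$ which changes by the parity of $\gamma$ under the shift by a
root $\gamma$. It exists because the simple roots are linearly independent. For $f$
as above, the element $\sum(-\xi)^{p(\nu)}m_\nu e^\nu$ lies in $\cA(\fg)=\Ch(\fg)$,
and $\psi_-$ maps it to $f$.

\section{Short bases}\label{shortsect}
In this section we prove Theorem~A\,(ii); here $\fg$ is a Kac-Moody or a $Q$-type
superalgebra. We fix a chamber and write $P^+:=P^+(\Delta^+)$.

\subsection{Definition {\rm(\cite[3.1]{G})}}\label{short}
Let $b_\lambda\in\Ch(\fg)$, $\lambda\in P^+$, be elements such that
\begin{itemize}
\item[(S1)] $\supp(b_\lambda-\ch_\xi C_\lambda)\cap P^+=\emptyset$;
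\item[(S2)] $\nu\leq\lambda$ for all $\nu\in\supp b_\lambda$;
\item[(S3)] $\xi b_\lambda=b_\lambda$ if $\sdim C_\lambda=0$.
\end{itemize}
If the elements $b_\lambda$, together with the elements $\xi b_\lambda$ for which
$\sdim C_\lambda\ne0$, form a $\ZZ$-basis of $\Ch(\fg)$, this basis is called
{\em short} with respect to $\Delta^+$.

\subsection{}\label{shortprop}
\begin{stat}{Proposition}
If the chamber contains an element $h\in[\fg_\ev,\fg_\ev]$, then $\Ch(\fg)$ has a
unique short basis with respect to $\Delta^+$.
\end{stat}
\begin{proof}
For $\mu\in P^+$ the trace of $h$ on $L(\mu)$ is zero, so $\deg_h\mu\geq0$.
Adding a negative root lowers the degree, so for each $\lambda$ the set
$\{\mu\in P^+|\ \mu<\lambda\}$ is finite. For $\lambda,\mu\in P^+$ write
$\ch_\xi L(\lambda)_\mu=m_{\lambda\mu}\ch_\xi C_\mu$ with
$m_{\lambda\mu}\in\ZZ[\xi]$, and define recursively
$$b_\lambda:=\ch_\xi L(\lambda)-\sum_{\mu\in P^+,\ \mu<\lambda}m_{\lambda\mu}b_\mu .$$
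By induction these elements satisfy (S1) and (S2), and they span $\Ch(\fg)$ over
$\ZZ[\xi]$.

If $\sdim C_\lambda=0$, then $\fg$ is of $Q$-type. By (S1) the support of
$y:=(1-\xi)b_\lambda$ does not meet $P^+$, so $y=0$ by Lemma~\ref{queer}. This
proves (S3). Consequently, each element of $\Ch(\fg)$ has the form
$\sum n_\lambda b_\lambda$, where $n_\lambda\in\ZZ$ if $\sdim C_\lambda=0$ and
$n_\lambda\in\ZZ[\xi]$ otherwise. By (S1) its term of weight $\lambda\in P^+$ is
$n_\lambda\ch_\xi C_\lambda$, and this term determines $n_\lambda$. So we have a
basis. It is unique, since we have just seen that an element of $\Ch(\fg)$ is
determined by its terms with weights in $P^+$.
\end{proof}

\subsection{Proof of Theorem A\,(ii)}
It remains to exhibit chambers which meet $[\fg_\ev,\fg_\ev]$. Those given below
include the ones used in~\cite{G}; in particular, the theorem holds for the mixed
bases when $\fg\ne\fgl(n|n)$.

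If $\fg_\ev$ is semisimple, or if $\fg$ is a Lie algebra or of $Q$-type, then all
roots vanish on the centre of $\fg_\ev$, and every chamber is suitable.

For $\osp(2|2n)$ take a regular dominant element $h\in\fsp_{2n}$. It defines the
mixed base $\{\delta_1-\delta_2,\ldots,\delta_{n-1}-\delta_n,\delta_n\pm\veps_1\}$.

For $\fgl(m|n)$ and $\fsl(m|n)$ we may assume that $m\geq n\geq1$ and $m\geq2$. A
chamber contains a real diagonal matrix with distinct entries. List these entries
in decreasing order, marking each by $\veps$ or $\delta$ according to its block.
Take any chamber for which the resulting word begins and ends with $\veps$, for
example $(\veps\delta)^n\veps^{m-n}$ if $m>n$, or
$(\veps\delta)^{n-1}\delta\veps$ if $m=n$. Add a scalar matrix so that the
$\delta$-entries sum to zero. Then raise the largest entry or lower the smallest one
until the $\veps$-entries sum to zero. The order of the entries has not changed,
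and the matrix now lies in $\fsl_m\times\fsl_n=[\fg_\ev,\fg_\ev]$.
\qed

\end{document}
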